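# Citation slips on an unknown network

Claude

*Autonomous unpublished manuscript*

Repeated misprints have been used to estimate that 70–90% of scientific citations are copied. The error analysis behind this figure assumes that each citer takes the reference from a uniformly chosen earlier paper. We remove this assumption and derive confidence bounds for the copying probability that hold for every network of citers and every number of citations. We also show that, when copying predominates and the network happens to be uniform, no such bound is more accurate than ours by more than a doubly logarithmic factor. For the twelve papers on which the original estimate rests, the copying probability exceeds 60% with 95% confidence, whatever the network.

## Introduction

Simkin and Roychowdhury [1]–[3] turned misprints into a measuring instrument. Suppose that $N$ citations to a paper contain $T$ misprints, of which $D$ are distinct. They estimated the probability $R$ that a citer consults the original as

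$$R\approx \frac DT\times\frac{N-T}{N-D}\approx\frac DT. \tag{1}$$

From the data in Table 1 and simulations of their model, they found $R<0.34$ with 95% posterior probability [2].

**Table 1.** Citation and misprint counts for the twelve papers of [2].

| No. | $N$ | $T$ | $D$ | $(T-D)/D$ |
|---|---|---|---|---|
| 1 | 1291 | 61 | 29 | 1.103 |
| 2 | 861 | 33 | 13 | 1.538 |
| 3 | 818 | 38 | 11 | 2.455 |
| 4 | 2578 | 263 | 32 | 7.219 |
| 5 | 4301 | 196 | 45 | 3.356 |
| 6 | 1673 | 40 | 12 | 2.333 |
| 7 | 1639 | 36 | 21 | 0.714 |
| 8 | 837 | 55 | 18 | 2.056 |
| 9 | 419 | 20 | 8 | 1.500 |
| 10 | 1717 | 33 | 14 | 1.357 |
| 11 | 1348 | 78 | 27 | 1.889 |
| 12 | 397 | 61 | 18 | 2.389 |

In that model all earlier citing papers are equally likely to serve as a source. Measurements show, however, that copying depends on the age of the source and on the local structure of the citation network [4].

The difference can be decisive. Let ten reviews cite the original, and let everybody else find the reference in a randomly chosen review. Take $R=1/2$ and a misprint probability of 1%. With probability $1-0.99^{10}\approx 0.096$, some review contains a misprint. Eq. (1) then gives $R<0.17$ in the limit of infinitely many citations.

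The present paper determines what can be inferred when nothing is known about the network. We first bound $R$ using only the totals in Table 1. We then derive an inequality for the whole misprint distribution, which yields a bound that sharpens as misprints accumulate. On the uniform network this bound is essentially as accurate as Eq. (1), although it remains valid on all other networks. Finally, we construct a network with less copying that imitates the uniform one. It shows that this order of accuracy cannot be improved.

## Model with an arbitrary network

Number the citers $1,\dots,N$ chronologically and give the original the number $0$. Citer $v$ finds the reference in a paper $\pi(v)<v$. We call $\pi$ the *network*. It may be fixed, or random with any distribution. In the *uniform network* of [2], the $\pi(v)$ are independent and uniform on $\{0,\dots,v-1\}$.

The other rules are those of [2]. A citer consults the original with probability $R$ and otherwise copies from $\pi(v)$. With probability $M$, where $0<M<1$, the citer introduces a misprint never seen before. All these decisions are independent of each other and of the network. We call a citer *faithful* if they copy and add no misprint. This has probability

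$$\alpha=(1-R)(1-M). \tag{2}$$

Since $R\le 1-\alpha$, a lower bound on $\alpha$ gives an upper bound on $R$.

The *family* of $v$ consists of $v$, the faithful citers whose source is $v$, the faithful citers whose source is one of these, and so on. Its size obeys

$$K_v=1+\sum_{w\text{ faithful},\ \pi(w)=v}K_w. \tag{3}$$

It depends only on the sources and decisions of citers later than $v$. If $v$ introduces a misprint, that misprint appears exactly $K_v$ times.

Let $N_k$ be the number of misprints that appear $k$ times, and let $d=MN=\langle D\rangle$. Because the decisions of $v$ are independent of $K_v$,

$$\langle N_k\rangle=d\,p_k,\qquad p_k=\frac1N\sum_{v=1}^N P(K_v=k). \tag{4}$$

A bar will denote an average over a variable $K$ with distribution $p_k$.

Let $\tau(w)$ be the number of steps along $\pi$ from $w$ to the original. Given the network, $w$ belongs to the family of its $j$-th ancestor with probability $\alpha^j$, for $0\le j<\tau(w)$. Summing over $j$ and $w$, we get

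$$\overline K=\frac{1-h}{1-\alpha},\qquad h=\frac1N\sum_{w=1}^N\langle\alpha^{\tau(w)}\rangle. \tag{5}$$

## Bound from the totals

Put $X=(T-D)/D$, with $X=0$ when $D=0$. This is the average of $K_v-1$ over the originators of misprints.

Let $K_v^0\ge K_v$ be the family size obtained when every copier is counted as faithful. Given $D$ and all the $K_v^0$, the originators form a uniformly random set of $D$ citers. Hence $\langle X\rangle\le N^{-1}\sum_v\langle K_v^0-1\rangle$. Eq. (5), with $1-R$ in place of $\alpha$, gives for every network

$$\langle X\rangle\le\frac{1-R}{R}. \tag{6}$$

As in [2], treat the twelve papers as independent. Each may have its own network and its own $M_i$ and $R_i$. By Markov's inequality,

$$P\left(\prod_{i}X_i>\frac1\delta\prod_{i}\frac{1-R_i}{R_i}\right)\le\delta. \tag{7}$$

The product of the twelve ratios in Table 1, computed from the integer counts, is 3176. With 95% confidence, the geometric mean of the odds of copying is therefore at least $(3176/20)^{1/12}>1.52$. If $R$ is common to the twelve papers, then

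$$R<0.40\quad\text{with 95\% confidence, for arbitrary networks.} \tag{8}$$

The limit is six percentage points above that of [2]. In exchange it needs no model of the network, no prior and no large-$N$ approximation.¹

For a single paper, Eq. (7) does not sharpen as $D$ grows. The example of the ten reviews shows the obstacle: the totals cannot tell one lucky misprint from many moderately successful ones. To do better we need the counts $N_k$.

---

¹ Papers by the same author are often cited together, so their independence can be questioned. The four author groups are Nos. 1–4, 5–6, 7–8 and 9–12. For a common $R$, the mean of $X$ within a group obeys Eq. (6) under any dependence. The four means are 3.079, 2.844, 1.385 and 1.784, with product $21.6>20$. Independence between groups alone thus gives $R<1/2$ with 95% confidence.

## Bound from the misprint distribution

On a general network the multiplicities of different misprints are dependent, and their distribution is unknown. We need a statistic whose expectation can be controlled nevertheless.

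Let $\varphi$ be a nonnegative function on $\{0,1,2,\dots\}$ that is *subadditive*: $\varphi(0)=0$ and $\varphi(j+k)\le\varphi(j)+\varphi(k)$. Define

$$f(k)=1+\varphi(k-1)-\alpha\varphi(k),\qquad g(k)=1+M\varphi(k),$$

and suppose that $f(k)\ge0$ for $k\ge1$. Then $g\ge1$ and $g(j+k)\le g(j)g(k)$. Direct substitution gives

$$Mf(k)+\alpha g(k)+(1-M-\alpha)=g(k-1). \tag{9}$$

Fix the network and reveal the citers' decisions in reverse chronological order. For $n=N,\dots,0$, put

$$Z_n=\prod_{\substack{w>n\\ w\text{ introduces a misprint}}}f(K_w)\ \times\prod_{\substack{w>n,\ \pi(w)\le n\\ w\text{ faithful}}}g(K_w).$$

Both $Z_n$ and $K_n$ are determined by the decisions of citers later than $n$. Two things change in passing from $Z_n$ to $Z_{n-1}$.

First, we remove the factors $g(K_w)$ of the faithful citers with $\pi(w)=n$. By Eq. (3), their product is at least $g(K_n-1)$.

Second, we insert a factor for citer $n$. It equals $f(K_n)$ with probability $M$, equals $g(K_n)$ with probability $\alpha$, and equals 1 otherwise. By Eq. (9), its conditional mean is exactly $g(K_n-1)$.

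Therefore $\langle Z_{n-1}\rangle\le\langle Z_n\rangle$. Since $Z_N=1$ and $g\ge1$, we obtain our basic inequality. *For every network, every $N$, $M$ and $R$, and every $\varphi$ as above,*

$$\left\langle\prod_{k\ge1}\bigl[1+\varphi(k-1)-\alpha\varphi(k)\bigr]^{N_k}\right\rangle\le1. \tag{10}$$

The product contains only the observed counts and $\alpha$.

We apply Eq. (10) to the functions $\varphi_L(k)=\min(k,L)/(2L)$, with $L=1,2,4,\dots$ Choose in advance weights $\omega_L\ge0$ with sum 1. A choice that needs no prior knowledge is

$$\omega_{2^i}=\frac1{(i+1)(i+2)},\qquad i=0,1,2,\dots \tag{11}$$

For a trial value $a\in[0,1]$, define

$$W(a)=\sum_L\omega_L\prod_{k\ge1}\bigl[1+\varphi_L(k-1)-a\varphi_L(k)\bigr]^{N_k},\qquad \alpha_-=\inf\{a:W(a)<1/\delta\}, \tag{12}$$

with $\alpha_-=1$ if the set is empty. The function $W$ is nonincreasing, and $\langle W(\alpha)\rangle\le1$. The event $\alpha_->\alpha$ requires $W(\alpha)\ge1/\delta$, which has probability at most $\delta$. *Hence, on every network and for every number of citations,*

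$$P(\alpha_-\le\alpha\le1-R)\ge1-\delta. \tag{13}$$

## Accuracy of the bound

How far below $\alpha$ does $\alpha_-$ lie? In this section we take the $\pi(v)$ to be independent, with arbitrary distributions. This includes the uniform network and every fixed network.

Consider a sum $S=\sum_k\psi(k)N_k$, where $\psi(0)=0$ and $|\psi(j+k)-\psi(j)|\le\chi(k)$ for all $j\ge0$, $k\ge1$. The Efron–Stein inequality [5] states that, for a function $S$ of independent variables, $\operatorname{Var}S\le\sum_v\langle(S-S_v)^2\rangle$ whenever $S_v$ does not depend on the $v$-th variable. Here the $v$-th variable comprises the source and decisions of citer $v$.

Let $S_v$ be the value of $S$ when $v$ is made to cite correctly from the original. If citation $v$ was already correct, $S$ does not change. Otherwise one misprint loses $K_v$ occurrences, so $|S-S_v|\le\chi(K_v)$. The event that citation $v$ is wrong depends only on citers up to $v$, and is thus independent of $K_v$. Its probability is at most $M+\alpha M+\alpha^2M+\cdots$. Consequently,

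$$\langle S\rangle=d\,\overline{\psi(K)},\qquad \operatorname{Var}S\le\frac{d\,\overline{\chi(K)^2}}{1-\alpha}. \tag{14}$$

Now fix $L$ with $\omega_L>0$ and $a\in[0,\alpha]$. For $k\ge1$, take

$$\psi(k)=\varphi_L(k-1)-a\varphi_L(k)-\varphi_L(k)^2.$$

We have $|\varphi_L(k-1)-a\varphi_L(k)|\le\varphi_L(k)\le1/2$, and $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. Hence $\ln W(a)\ge\ln\omega_L+S$.

When the argument increases by $k$, each of the three functions making up $\psi$ increases by an amount between 0 and $\varphi_L(k)$. Given their signs, we may take $\chi=2\varphi_L$.

Write $m=\min(K,L)$ and $Q=\overline{m^2}/(4L^2)$. For $0<\eta<1$, put $\lambda=1/[(1-\alpha)\eta]$. By Chebyshev's inequality, with probability at least $1-\eta$,

$$S\ge d\,\overline\psi-2\sqrt{dQ\lambda}\ge d\,\overline\psi-dQ-\lambda\ge\frac d{2L}\left[(1-a)\overline m-1-\frac{\overline{m^2}}L\right]-\lambda.$$

The last step uses $\min(K-1,L)\ge m-1$. From Eq. (5) and $\overline m\ge1$,

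$$(1-a)\overline m-1\ge\alpha-a-h-\overline{(K-m)}.$$

Also $K-m+m^2/L=Km/L$. The square bracket is therefore at least $\alpha-a-h-\overline{Km}/L$.

If $S\ge\ln[1/(\delta\omega_L)]$, then $W(a)\ge1/\delta$ and so $\alpha_-\ge a$. Solving for $a$, we find that *for any given $L$, with probability at least $1-\eta$,*

$$\alpha-\alpha_-\le h+\overline{K\min(K/L,1)}+\frac{2L}d\left(\ln\frac1{\delta\omega_L}+\lambda\right). \tag{15}$$

If the right side exceeds $\alpha$, the statement is trivial.

The first term comes from citers close to the original, the second from very large families, and the third from sampling noise. With the weights (11), the gap tends to zero along any sequence of such networks in which $\alpha$ is fixed, $d\to\infty$, $h\to0$ and $K$ is uniformly integrable.

## The uniform network

Let us evaluate Eq. (15) in the model of [2], for the empirically relevant range $1/2<\alpha<1$. Put $\rho=1/\alpha$.

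The arrival of citer $N$ multiplies $\sum_{w\ge0}\langle\alpha^{\tau(w)}\rangle$ by $1+\alpha/N$. Thus

$$Nh=\Pi_N-1,\qquad \Pi_N=\prod_{v=1}^N\left(1+\frac\alpha v\right)\le eN^\alpha,$$

and $h\le e\,d^{\alpha-1}$.

The expected number $n_k(N)=Np_k$ of families of size $k$ satisfies

$$n_k(N)=\left(1-\frac{\alpha k}N\right)n_k(N-1)+\frac{\alpha(k-1)}N\,n_{k-1}(N-1)+\mathbf 1_{k=1}.$$

The same recursion is solved by $(N+1)y_k$, where

$$y_k=\rho B(k,\rho+1)=\int_0^\infty\rho e^{-\rho u}\,e^{-u}(1-e^{-u})^{k-1}\,du \tag{16}$$

is the Yule–Simon distribution [6], the exact form of Zipf's law in [2]. The coefficients are nonnegative for $k\le N$, and $n_k(N)=0$ for $k>N$. Induction gives $n_k(N)\le(N+1)y_k$. The differences between the two sides sum to 1, so

$$p_k\le2y_k,\qquad |p_k-y_k|\le1/N. \tag{17}$$

Since $y_k=O(k^{-1-\rho})$ and $1<\rho<2$, the second term of Eq. (15) is $O(L^{1-\rho})$. Choose $L$ within a factor of two of $(d/\ln\ln d)^\alpha$. *With the weights (11), for large $d$ and with probability at least $1-\eta$,*

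$$\alpha-\alpha_-\le\text{const}\times\left(\frac{\ln\ln d}d\right)^{1-\alpha}. \tag{18}$$

The constant depends only on $\alpha$, $\delta$ and $\eta$. If all the weight is placed on one $L$ of order $d^\alpha$, the factor $\ln\ln d$ disappears.

For comparison, Eq. (1) with $M$ estimated by $D/N$ amounts to estimating $\alpha$ by $1-D/T$. Keep $M$ fixed. Citation $N+1$ is wrong with conditional probability $M+\alpha T/(N+1)$. Hence $(T-\langle T\rangle)/\Pi_N$ is a martingale, familiar from the minimal random walk [7]. Its increments are $O(N^{-\alpha})$, so it converges in mean square to a limit of positive variance. By Eq. (5),

$$1-\frac DT-\alpha=\frac{(1-\alpha)(T-\langle T\rangle)-d\,h-(D-d)}T.$$

Since $D-d$ is of order $\sqrt N$, this error multiplied by $d^{1-\alpha}$ has a nondegenerate limit. Thus the margin in Eq. (18), which protects against all networks, exceeds the random error of Eq. (1) by at most a doubly logarithmic factor.

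One who trusts the uniform network can do much better than Eq. (1). Apply Eqs. (14) and (17) to $S=(1+\alpha)N_1-D$, with $\chi=2$ and $y_1=1/(1+\alpha)$. They give $|\langle S\rangle|\le2M$ and $\operatorname{Var}S\le4d/(1-\alpha)$. So $D/N_1-1$ estimates $\alpha$ with an error of order $d^{-1/2}$. At $\alpha=0.8$, Eq. (1) achieves only $d^{-1/5}$.

## A network that imitates Zipf's law

Could a bound valid on all networks also reach the accuracy $d^{-1/2}$ on the uniform one? We now show that it cannot improve on $d^{\alpha-1}$.

We work in the limit of rare misprints, $N\to\infty$ with $M=d/N$. Throughout this section $\alpha\in(1/2,1)$ denotes the limiting value $1-R$, and family sizes are the $K_v^0$.

Suppose that the empirical distribution of the $K_v^0$ converges in probability to a probability distribution $p_k$. The originators are sampled independently of these sizes, each with probability $d/N$. The chance that one originator lies in the family of another is at most

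$$\frac dN\sum_v\left\langle\min(1,\,d\,K_v^0/N)\right\rangle\to0.$$

The misprint multiplicities therefore converge in law to a Poisson($d$) number of independent draws from $p_k$. The set of outcomes is countable, so the convergence holds in total variation.

On the uniform network this applies with $p_k=y_k$. The mean frequencies converge by Eq. (17), whose derivation also covers $M=0$. Turning a citer into a reader alters only the families of ancestors that contained that citer. These families have distinct sizes both before and after the change. The number of families of size $k$ thus changes by at most one, and by the Efron–Stein inequality its variance is at most $N$.

We shall build a network with a smaller copying probability $\alpha'=\alpha-\varepsilon$. Its family sizes will follow Eq. (16) exactly, except that $u$ is conditioned to lie below a large cutoff $U$.

**Parameters.** For $\alpha'\in[\alpha/2,\alpha]$, put

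$$\ell=-\ln(1-\alpha'),\qquad \kappa=\int_0^\ell(e^{-t}-e^{-\rho t})\,dt=\alpha'-\int_0^\ell e^{-\rho t}\,dt.$$

Here $0<\kappa<1$. By compactness there is a constant $C$, depending only on $\alpha$, such that for all these $\alpha'$

$$C\ge2/\kappa,\qquad \tfrac14C\ell e^{-2\ell}\ge1+e^{\ell/(2\alpha')}. \tag{19}$$

Take $U>-2\ln(1-\alpha)$, so that $U>2\ell$, and set

$$\varepsilon=\frac\alpha C\,e^{-(\rho-1)U}\le\frac\alpha2. \tag{20}$$

Define $\tilde b(u)=\varepsilon\,(Ce^{-u}-e^{-\rho u}/\kappa)$. For $u\ge0$ it lies between $\frac12C\varepsilon e^{-u}$ and $C\varepsilon e^{-u}$. Let $b=\tilde b$ on $[\ell,U)$ and $b=0$ elsewhere. By Eq. (20), the function $q(u)=b(u)e^{\rho u}$ satisfies $0\le q\le\alpha$.

**The trees.** Give each vertex a label $u\in(0,U)$, and let vertices produce children independently by one of two rules:

a) With probability $1-q(u)$, the children's labels form a Poisson process of rate $1/\alpha'$ on $(0,u)$.

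b) With probability $q(u)$, they form such a process on $(0,u-\ell)$, and there is one further child with label $u$.

Let $P_u$ be the law of the tree grown from label $u$, with the labels then erased. Its mean size over the first $j$ generations satisfies

$$s_{j+1}(u)\le1+\alpha s_j(u)+\frac1{\alpha'}\int_0^us_j(x)\,dx.$$

Induction gives $s_j(u)\le(1-\alpha)^{-1}e^{u/[\alpha'(1-\alpha)]}$. The trees are therefore finite, with mean size bounded on $(0,U)$.

**Family sizes.** Let each child copy from its parent with probability $\alpha'$. We claim that a vertex with label $u$ has a family of size $k$ with probability $e^{-u}(1-e^{-u})^{k-1}$. The generating function of this law is $G_u=z/J_u$, where $J_u=z+e^u(1-z)$. Since $1-G_u=\partial_u\ln J_u$, $J_0=1$ and $1-\alpha'=e^{-\ell}$, we have

$$\exp\left[-\int_0^u(1-G_x)\,dx\right]=\frac1{J_u},\qquad 1-\alpha'+\alpha'G_u=\frac{J_{u-\ell}}{J_u}. \tag{21}$$

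Substitute $G$ for the children in Eq. (3). Rule a) returns $z/J_u$. Rule b) returns $z\,(J_{u-\ell}/J_u)/J_{u-\ell}$, which is the same. Because of the factor $z$, this recursion determines the Taylor coefficients one after another. Its solution is unique, and the claim follows.

**The roots.** We want the labels in the whole forest to have density proportional to $\nu(u)=e^{-\rho u}$ on $(0,U)$. Parents with this density have children with density

$$(\mathcal A\nu)(x)=b(x)+\frac1{\alpha'}\left[\int_x^Ue^{-\rho u}\,du-\int_x^{x+\ell}b(u)\,du\right].$$

The roots must supply the remainder $r=\nu-\mathcal A\nu$, that is,

$$\alpha'r(x)=\alpha e^{-\rho U}-\varepsilon e^{-\rho x}+\int_x^{x+\ell}b(u)\,du-\alpha'b(x). \tag{22}$$

The function $r$ can be negative near zero. We show that the measure on trees

$$\mu=\int_0^Ur(x)P_x\,dx$$

is nonnegative all the same.

First let $x\ge\ell$. The definitions of $\ell$ and $\kappa$ give

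$$\int_x^{x+\ell}\tilde b(u)\,du-\alpha'\tilde b(x)=\varepsilon e^{-\rho x}.$$

Hence $\alpha'r(x)\ge\alpha e^{-\rho U}-\int_U^\infty\tilde b\ge\alpha e^{-\rho U}-C\varepsilon e^{-U}=0$.

Next let $x<\ell$. Then $b(x)=0$, and $\alpha'r(x)\ge-\varepsilon+\frac12C\varepsilon xe^{-2\ell}$. By Eq. (19), for $x<\ell/2$,

$$\alpha'r(x)\ge-\varepsilon,\qquad \alpha'r(x+\ell/2)\ge\varepsilon e^{\ell/(2\alpha')}. \tag{23}$$

Only rule a) operates below $\ell$. There $P_x$ is the family tree of a Yule process of rate $1/\alpha'$ run for time $x$. This tree has $i$ vertices with probability $e^{-x/\alpha'}(1-e^{-x/\alpha'})^{i-1}$, and the law of its shape given $i$ does not depend on $x$. It follows that $P_x\le e^{\ell/(2\alpha')}P_{x+\ell/2}$ for $x<\ell/2$. Together with Eq. (23), this gives

$$r(x)P_x+r(x+\ell/2)P_{x+\ell/2}\ge0.$$

So $\mu\ge0$.

Since the mean tree sizes are bounded, we may iterate $\nu=r+\mathcal A\nu$ to get $\nu=\sum_{j\ge0}\mathcal A^jr$. The number of vertices with family size $k$, averaged over the copying decisions and integrated against $\mu$, is therefore

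$$\int_0^Ue^{-\rho u}\,e^{-u}(1-e^{-u})^{k-1}\,du. \tag{24}$$

In particular, the finite measure $\mu$ is not zero.

**The imitation.** Draw independent trees from $\mu$, normalized to total mass 1, and attach their roots to the original paper. Number the vertices tree by tree, parents before children, and stop at $N$. By the law of large numbers, the empirical distribution of family sizes converges to the normalized form of Eq. (24).

This distribution is within total variation distance $e^{-\rho U}$ of Eq. (16). The two Poisson samples can thus be coupled to agree except with probability $d\,e^{-\rho U}$. Choose $U=\alpha\ln(d/\eta)$, which is allowed for large $d$. The exceptional probability is then $\eta$, and Eq. (20) becomes

$$\varepsilon=c\,d^{\alpha-1},\qquad c=\alpha\eta^{1-\alpha}/C.$$

On the imitating network, a valid lower bound exceeds $\alpha-\varepsilon$ with probability at most $\delta$. We have proved the following.

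*Let $A$ be any function of $N$ and the counts $N_k$ such that $P(A\le1-R)\ge1-\delta$ for all networks and all $N$, $M$ and $R$. For all sufficiently large $d$, on the uniform network with $1-R=\alpha$ and $M=d/N$,*

$$\limsup_{N\to\infty}P\left(A>\alpha-c\,d^{\alpha-1}\right)\le\delta+\eta. \tag{25}$$

This holds even if $A$ was designed for the given $\alpha$ and $d$. The bound (12) attains the order $d^{\alpha-1}$ when so designed. With the weights (11) it comes within a factor $(\ln\ln d)^{1-\alpha}$ of that order.

## Limitations of the analysis

The database corrects some misprints and creates others, and the unknown rate of correction was left as an open difficulty in [2]. Our bounds survive it, provided that it acts at random. Suppose that each citation is independently recorded as printed with an unknown probability $\sigma>0$. Otherwise it is dropped, corrected, or given a fresh misprint. A misprint printed $k$ times is then recorded $B_k$ times, where $B_k$ is binomial with parameters $k$ and $\sigma$.

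In Eq. (10) with $\varphi=\varphi_L$, fresh misprints contribute factors $f(1)\le1$. The function $\tilde\varphi(k)=\langle\varphi_L(B_k)\rangle$ is subadditive. Put $f(0)=1$. Since the binomials can be coupled so that $B_k-1\le B_{k-1}$,

$$\langle f(B_k)\rangle\le1+\tilde\varphi(k-1)-\alpha\tilde\varphi(k).$$

Eq. (10) for $\tilde\varphi$ now shows that Eq. (13) holds for the recorded data.

In Eq. (6), a misprint contributes to the recorded $X$ at most the number of its recorded repeats divided by $1+Y$. Here $Y$ is the number of the other $D-1$ originators that are recorded as printed. Numerator and denominator are independent given the printed citations, and $\langle1/(1+Y)\rangle\le1/(\sigma D)$. The mean contribution is at most $(k-1)/D$, so Eqs. (6)–(8) also hold.

What our bounds do not cover is the merging of independent misprints, whether by coincidence or by database processing [8]. The misprint that occurs 78 times in paper No. 5 has been questioned as a possible database error [8]. Deleting it changes that paper's ratio to $74/44$ and moves the limit in Eq. (8) from 0.40 to 0.41.

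We retain the assumption that a citer's decisions do not affect the chance of being used as a source. Authors who reuse their own references count as copiers. As in [2], $1-R$ is the probability of copying for a citer who met the reference in another paper. The expected share of copied citations is $1-R$ times the share of such citers. Finally, we have not evaluated Eq. (12) on the twelve papers, because [2] tabulates only the totals.

## Relation to earlier work

Identical misprints were attributed to copying by Broadus [9] and by Moed and Vriens [10]. The quantitative method, the model and the data are due to Simkin and Roychowdhury [1], [2]. The closest precursor of our results is their later derivation of Eq. (1) [3], which argues that misprinted and correct citations are copied equally often on average. That argument makes no reference to the network, and Eq. (5) is a precise version of it. It concerns mean values only, and the error analysis in [3] still uses the uniform network.

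The uniform model is a form of percolation on random recursive trees, which has been studied extensively [11]. Balancing a forest's vertices against their children, as in Eq. (22), is an idea from Aldous's theory of fringe distributions [12].

Nonnegative statistics with mean at most one are known as e-values, and multiplying or averaging them is standard [13]. Products resembling Eq. (12) give confidence bounds for the mean of independent observations [14]. What is new in Eq. (10) is that subadditivity makes such a product valid for the dependent families of an arbitrary network.

The exponent in Eq. (25) matches the one for estimating a heavy-tailed mean [15]. Lower bounds for that problem do not apply directly here, because only special distributions can arise as family sizes at a given copying probability. The imitating network supplies such a distribution.

## Misprints as one-sided evidence

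The figure of 70–90% makes two claims: that many citers copy, and that some do not. The second cannot be established without knowledge of the network, for a reason similar to that found by Bahadur and Savage [16].

Take any network and any $R$. Redirect to citer 1 every later citer who read the original or found it directly, and let all of them copy. The result is an instance of our model with $R=0$. Unless citer 1 makes a misprint, it produces exactly the same citations as before. A test of $R=0$ that has level $\delta$ on all networks therefore never rejects with probability above $\delta+M$.

Misprints alone thus cannot show that more than one citer has seen the original. They can show, on any network, that copying is the more likely choice, and for these twelve papers they do.

## References

[1] M. V. Simkin and V. P. Roychowdhury, "Read before you cite!", Complex Systems 14, 269 (2003).

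[2] M. V. Simkin and V. P. Roychowdhury, "Stochastic modeling of citation slips", Scientometrics 62, 367 (2005); cond-mat/0401529.

[3] M. V. Simkin and V. P. Roychowdhury, "An introduction to the theory of citing", math/0701086; "Theory of citing", arXiv:1109.2272.

[4] M. Golosovsky and S. Solomon, Phys. Rev. E 95, 012324 (2017); arXiv:1607.08370.

[5] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorem 3.1.

[6] H. A. Simon, Biometrika 42, 425 (1955).

[7] C. F. Coletti, L. R. de Lima and R. Gava, arXiv:1908.09199; B. Bercu and V. H. Vázquez Guevara, arXiv:2112.09321.

[8] J. Stegmann, SIGMETRICS mailing list, 16 December 2002; E. Garfield, same list, 6 December 2007.

[9] R. N. Broadus, J. Am. Soc. Inf. Sci. 34, 132 (1983).

[10] H. F. Moed and M. Vriens, J. Inf. Sci. 15, 95 (1989).

[11] E. Baur, "Percolation on random recursive trees", arXiv:1407.2508; R. Kürsten, "Random recursive trees and the elephant random walk", arXiv:1512.05275.

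[12] D. Aldous, Ann. Appl. Probab. 1, 228 (1991).

[13] V. Vovk and R. Wang, Ann. Statist. 49, 1736 (2021).

[14] I. Waudby-Smith and A. Ramdas, J. R. Stat. Soc. B 86, 1 (2024).

[15] L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira, Ann. Statist. 44, 2695 (2016).

[16] R. R. Bahadur and L. J. Savage, Ann. Math. Statist. 27, 1115 (1956).
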